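# A non-perturbative theory of π/2 Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a junction between two thick superconductors whose critical current density is random in sign, without expanding in the coupling. At any strength of disorder the ground state is unique up to time reversal, and the infinite junction breaks time-reversal symmetry. For sign-symmetric disorder its mean phase difference is exactly $\pi/2$. At weak disorder we prove the known arccosine law, but show that the transition to zero phase difference predicted by this law does not exist. Past the predicted threshold the phase difference is exponentially small. We find the exponent exactly for a class of distributions which includes a two-valued symmetric one.

---

The ground state of an ordinary Josephson junction has zero phase difference and carries no current. If some parts of the barrier favor the phase difference $0$ and others favor $\pi$, the junction may choose an intermediate value and break time-reversal symmetry. This possibility has been approached from several sides.

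a). Zyuzin and Spivak$^{[1]}$ treated a coupling of random sign between thick superconductors to second order, by analogy with magnetic layers$^{[2]}$. They obtained the phase difference $\pi/2$ at zero average coupling, an arccosine law at nonzero average, and a threshold above which the phase difference vanishes. Yuan et al.$^{[3]}$ extended the calculation to layered cuprates.

b). For regularly alternating $0$ and $\pi$ facets the intermediate state sets in at a second-order transition$^{[4,5]}$.

c). Yuan$^{[6]}$ solved a randomly coupled bilayer with infinite-range stiffness. It has a $\pi/2$ state for symmetric disorder of any strength and, at weak disorder, again an arccosine law with a threshold.

d). For thin electrodes the problem resembles the XY model in a uniaxial random field. Wehr et al.$^{[7]}$ showed that its ground state has a transverse magnetization at any field strength. Low-temperature order has been proved for weak fields of zero mean$^{[8]}$.

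None of these works controls the phase of a large junction with thick electrodes. The expansion of Ref. [1] needs weak disorder, and even then the variance of its first-order phase fluctuation grows as the logarithm of the size. In this paper we treat the full nonlinear problem and prove three statements. The first establishes the $\pi/2$ state at arbitrary disorder. The second justifies the arccosine law in the infinite junction. The third replaces the threshold by an exponential tail, and gives the area above which the tail appears.

We borrow several ideas. Reflection of the phase into a half-circle and the use of rare configurations appear in Ref. [7]. Convexity in the cosine of an angle has been used for Néel walls$^{[9]}$. Optimal fluctuations$^{[10]}$, spectral tails below a disorder-shifted edge$^{[11]}$ and the smearing of transitions by rare regions$^{[12]}$ are known from other problems.

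As in Ref. [1], we neglect the thickness of the barrier and the magnetic field energy. With $\hbar=1$,

$$E=\frac{n_s}{2m}\int|\nabla\Phi|^2d^3r-\int J(x)\cos\chi(x)\,d^2x .\tag{1}$$

Here $\Phi$ is the superconducting phase and $\chi$ is its jump at the point $x$ of the barrier. Both are real and periodic along the barrier with period $L$. At given $\chi$ the first term is smallest when $\Phi$ on the two sides is $\pm\frac12$ times the harmonic extension of $\chi$. This leaves

$$E[\chi]=\frac\kappa2(\chi,\Lambda\chi)-\int J\cos\chi ,\qquad \kappa=\frac{n_s}{2m},\tag{2}$$

where $\Lambda$ multiplies a Fourier component by $|k|$.

We take $J=\bar J+\sigma\eta(x)$, with $\eta$ constant on square cells of side $a$. Its values in different cells are independent and have a fixed bounded distribution with mean $0$ and variance $1$. The strength of disorder is $\varepsilon=\sigma a/\kappa$. We use units $a=\kappa=1$, in which $\sigma=\varepsilon$ and $L$ is an integer. The result of Ref. [1] is then the energy per area

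$$E_{eff}(\chi)=-\bar J\cos\chi-J_{eff}\sin^2\chi,\qquad 2J_{eff}=G\varepsilon^2,\qquad G=\iint_{\rm cell\times cell}\frac{d^2x\,d^2y}{2\pi|x-y|}.\tag{3}$$

With $\lambda=\bar J/2J_{eff}$, its minimum is at $\varphi_0=\arccos\lambda$ for $|\lambda|\le1$, at $\varphi_0=0$ for $\lambda>1$, and at $\varphi_0=\pi$ for $\lambda<-1$.

We write $\Delta f=f(x)-f(y)$ and $w=1/(2\pi|x-y|^3)$, so that

$$[f]^2\equiv(f,\Lambda f)=\tfrac12\iint w\,(\Delta f)^2 .\tag{4}$$

For periodic functions $x$ runs over one period and $y$ over the plane. Expanding the square gives

$$[hu]^2=\tfrac12\iint w\,h(x)h(y)(\Delta u)^2+\int u^2h\Lambda h .\tag{5}$$

The kernel $K_b(x)=\int_0^\infty e^{-bt}\,t\,dt/[2\pi(t^2+x^2)^{3/2}]$ of $(\Lambda+b)^{-1}$ is positive and is bounded by $C_b\min(|x|^{-1},|x|^{-3})$. Convolution with it makes a bounded function Hölder continuous with any exponent below one. The bracket $\langle\ \rangle$ is the surface average and $\|\ \|$ is the $L^2$ norm. Positive constants $C,c$ do not depend on $\varepsilon$ or $L$.

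We begin with arbitrary disorder.

**Statement I.** *For any bounded periodic $J\not\equiv0$ the ground states are exactly $\pm\theta(x)+2\pi n$, with a single function $0\le\theta\le\pi$. One has $\theta\equiv0$ if and only if $\Lambda+J\ge0$, and $\theta\equiv\pi$ if and only if $\Lambda-J\ge0$. Otherwise $0<\theta<\pi$ everywhere.*

*For random $J$ and any $\varepsilon>0$, the surface average of any continuous function of $\theta$ converges in probability to a nonrandom limit as $L\to\infty$. If $J$ takes both signs with positive probability, then $\lim\langle\sin\theta\rangle>0$. If the distribution of $J$ is even, then*

$$\varphi\equiv\lim_{L\to\infty}\langle\theta\rangle=\frac\pi2 .\tag{6}$$

Replacing $\chi$ by its distance to the nearest multiple of $2\pi$ preserves $\cos\chi$ and does not increase $|\Delta\chi|$. We may therefore minimize over $0\le\chi\le\pi$, where a minimizer $\theta$ exists by compactness. It is also an unconstrained minimizer, so

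$$\Lambda\theta+J\sin\theta=0,\qquad\text{or}\qquad\theta=K_b*(b\theta-J\sin\theta),\tag{7}$$

with $b>\sup|J|$. Thus $\theta$ is continuous, uniformly in $L$. Since $K_b>0$, it is either identically zero or positive everywhere. The same holds for $\pi-\theta$.

The Josephson energy is linear in $\cos\chi$, and we now show that Eq. 4 is convex in this variable. Let $\alpha,\beta\in(0,\pi)$ move so that their cosines change linearly. Then $\ddot\alpha=-\dot\alpha^2\cot\alpha$, and similarly for $\beta$. For $\gamma=\alpha-\beta\ge0$,

$$\tfrac12(\gamma^2)^{\cdot\cdot}=(1-\gamma\cot\alpha)\dot\alpha^2-2\dot\alpha\dot\beta+(1+\gamma\cot\beta)\dot\beta^2 .\tag{8}$$

The first coefficient is positive because $\alpha\cot\alpha<1$. Since $\cos\alpha\cos\beta\le\cos^2(\gamma/2)$, the determinant is

$$\frac{\gamma\sin\gamma-\gamma^2\cos\alpha\cos\beta}{\sin\alpha\sin\beta}\ge\frac{\gamma\cos^2(\gamma/2)\,[2\tan(\gamma/2)-\gamma]}{\sin\alpha\sin\beta},\tag{9}$$

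which is positive for $\gamma>0$. So $(\alpha-\beta)^2$ is convex in $(\cos\alpha,\cos\beta)$. It is strictly convex along every segment through the open square $(-1,1)^2$, except along the diagonal.

Given two minimizers $\theta_1,\theta_2$ with values in $[0,\pi]$, form $\arccos\frac12(\cos\theta_1+\cos\theta_2)$. Its energy is strictly lower unless $\theta_1\equiv\theta_2$ or both are constant. Two different constants would give a constant minimizer inside $(0,\pi)$, which contradicts Eq. 7. Hence $\theta$ is unique. Any other ground state is continuous and reflects onto $\theta$, so it equals $\pm\theta+2\pi n$.

For $f=2\sin(\chi/2)$ we have $|\Delta f|\le|\Delta\chi|$ and $1-\cos\chi=f^2/2$. Therefore

$$E[\chi]-E[0]\ge\tfrac12(f,(\Lambda+J)f).\tag{10}$$

So $\Lambda+J\ge0$ implies $\theta\equiv0$, and the converse follows from the second variation. The change $J\to-J$, $\theta\to\pi-\theta$ gives the criterion for $\theta\equiv\pi$.

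To pass to infinite size we need a local lower bound. Let $0\le v\le\pi$ be supported in a disc $\Omega$ of diameter less than $L$. Then

$$b\int_\Omega\theta^2\ge-[v]^2-2\int J(1-\cos v).\tag{11}$$

Indeed, repeating $v$ periodically only lowers its elastic energy per period, because the cross terms are negative. By Eq. 4, $E[\max(\theta,v)]+E[\min(\theta,v)]\le E[\theta]+E[v]$, and hence $E[\min(\theta,v)]\le E[v]$. Finally, $E[\min(\theta,v)]-E[0]\ge-\frac b2\int_\Omega\theta^2$.

If $J$ has only one sign, $\theta$ is $0$ or $\pi$. Suppose it takes both signs, and set $\theta=\pi/2$ in the exceptional samples with $J\equiv0$. By uniform continuity the distributions of $(J,\theta)$ have subsequential limits as $L\to\infty$. Each limit is stationary under lattice translations and obeys Eq. 7.

Choose $j>0$ such that $J<-j$ has positive probability. A sufficiently wide and low bump $v$ makes the right side of Eq. 11 exceed a positive constant whenever $J<-j$ on its support. Such a cluster occurs somewhere almost surely, so the limiting $\theta$ is not identically $0$. In the same way it is not identically $\pi$. By Eq. 7 it lies strictly between these values.

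For stationary fields let $\langle\ \rangle$ denote the ensemble average integrated over one cell, and put

$$e[\chi]=\tfrac12{\cal D}(\chi)-\langle J\cos\chi\rangle,\qquad{\cal D}(\chi)=\Big\langle\tfrac12\int w(\Delta\chi)^2d^2y\Big\rangle .\tag{12}$$

Every limit minimizes $e$ among stationary pairs $(J,\chi)$ with $0\le\chi\le\pi$. To see this, let $u$ be the smaller of $1$ and the distance to the exterior of the period square, and use $u\chi$ as a trial state. We have $[u]^2=O(L\ln L)$ and, for any $\delta>0$,

$$(\Delta(u\chi))^2\le(1+\delta)u(x)^2(\Delta\chi)^2+(1+\delta^{-1})\pi^2(\Delta u)^2 .$$

Thus the mean ground-state energy per area is asymptotically at most $e[\chi]$. By lower semicontinuity the same bound holds for $e$ of the limit.

Now take two limits, independent of each other at given $J$. Averaging their cosines lowers $e$ unless they coincide or are both constant, and constants are excluded by Eq. 7. They therefore coincide. So the limit is unique and is a function of $J$, which makes it ergodic.

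The surface average in a finite junction is an average of averages over squares of any fixed size. Letting first $L$ and then this size grow, the ergodic theorem gives convergence in probability. For an even distribution, uniqueness and the symmetry $(J,\theta)\to(-J,\pi-\theta)$ give Eq. 6. This proves Statement I.

We turn to weak disorder.

**Statement II.** *Let $\varepsilon\to0$ at fixed $\lambda$. In the infinite junction $\langle(\theta-\varphi_0)^2\rangle\to0$ and $e[\theta]=E_{eff}(\varphi_0)+o(\varepsilon^2)$.*

After a uniformly random shift of the cell lattice, all fields are stationary under continuous translations and have spectral representations. The spectral density of $\eta$ is at most $1$, and $\langle\eta\Lambda^{-1}\eta\rangle=G$. Fix $q>0$ and put $\zeta=K_q*\eta$, so that $\eta=\Lambda\zeta+q\zeta$. The fields $\zeta$ and $\Gamma(x)=\frac12\int w(\Delta\zeta)^2d^2y$ are bounded and independent of $\varepsilon$. We have

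$$\langle\Gamma\rangle={\cal D}(\zeta)\le G,\qquad\langle q\zeta\,\Lambda^{-1}q\zeta\rangle\le q/2\pi ,$$

and both ${\cal D}(\zeta)$ and $\langle\eta\zeta\rangle$ tend to $G$ as $q\to0$. The trial state $\varphi_0-\varepsilon\zeta\sin\varphi_0$, reflected into $[0,\pi]$, therefore gives $e[\theta]\le E_{eff}(\varphi_0)+o(\varepsilon^2)$.

For the opposite bound, comparison with $\chi=0$ and $\chi=\pi$ gives $e[\theta]\le-|\bar J|$. Hence $\frac12{\cal D}(\theta)\le\varepsilon\langle\eta\cos\theta\rangle\le\varepsilon\sqrt{G{\cal D}(\theta)}$, that is, ${\cal D}(\theta)\le4G\varepsilon^2$. It follows that $\varepsilon|\langle q\zeta\cos\theta\rangle|\le C\varepsilon^2\sqrt q$. Next, $|\Delta\cos\theta|\le|\Delta\theta|\sin\theta(x)+(\Delta\theta)^2$ implies

$$\varepsilon\langle\cos\theta\,\Lambda\zeta\rangle\le\tfrac12{\cal D}(\theta)+\tfrac12\varepsilon^2\langle\Gamma\sin^2\theta\rangle+2\varepsilon\sup|\zeta|\,{\cal D}(\theta).\tag{13}$$

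Split $\Gamma-\langle\Gamma\rangle$ into its parts with wave numbers below and above $k_0$. By ergodicity the norm of the first part vanishes as $k_0\to0$. The correlation of the second with $\sin^2\theta$ is at most $C_q\sqrt{{\cal D}(\theta)/k_0}$. So $\langle\Gamma\sin^2\theta\rangle\le G\langle\sin^2\theta\rangle+o(1)$. Letting $\varepsilon\to0$ and then $q\to0$, we obtain

$$e[\theta]\ge\langle E_{eff}(\theta)\rangle-o(\varepsilon^2).\tag{14}$$

Since $E_{eff}(\theta)-E_{eff}(\varphi_0)\ge J_{eff}(\cos\theta-\cos\varphi_0)^2$, the two bounds prove Statement II.

For $\lambda>1$ Statement II says that $\varphi$ tends to zero, while Statement I says that it is positive. To find its size, let $s\ge1$ be the smallest number such that the mean of $e^{t\eta}$ is at most $e^{s^2t^2/2}$ for all real $t$. It is finite for every bounded distribution. It equals $1$ for $\eta=\pm1$ and for the uniform distribution.

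**Statement III.** *Let $\varepsilon\to0$ with $\liminf\bar J/2J_{eff}>1$ and $\bar J/\sigma\to0$. Then*

$$-\frac\pi2-o(1)\le\varepsilon^2\ln\varphi\le-\frac{\pi}{2s^2}+o(1).\tag{15}$$

*In particular, for $s=1$ and in ordinary units,*

$$\varphi=\exp\left[-(1+o(1))\,\frac{\pi n_s^2}{8m^2\sigma^2a^2}\right].\tag{16}$$

*Fix $\delta>0$ and consider a finite junction with $L\ge\varepsilon^{-3}$. With probability tending to one, $\theta\equiv0$ if $\varepsilon^2\ln L^2\le\pi/2s^2-\delta$, and $0<\theta<\pi$ if $\varepsilon^2\ln L^2\ge\pi/2+\delta$.*

The constant comes from the Sobolev inequality in the plane$^{[13]}$,

$$[f]^2\ge\Big(\pi\int f^4\Big)^{1/2}.\tag{17}$$

It is sharp, and equality is approached by cutoffs of $(1+x^2)^{-1/2}$.

We first prove the lower bound. Choose a smooth, compactly supported $F\ge0$ and a number $y_0>[F]^2$ with $y_0^2/(2\int F^4)<\pi/2+\delta/2$. Put $f(x)=F(\varepsilon x)$ and $Y=-\varepsilon^2\int\eta f^2$. Let ${\cal L}(t)=t^2/2+O(t^3)$ be the logarithm of the mean of $e^{t\eta}$. Then $\varepsilon^2$ times the logarithm of the mean of $e^{tY/\varepsilon^2}$ tends to $\int{\cal L}(-tF^2)$, which is finite and differentiable for all $t$.

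By the Gärtner–Ellis theorem$^{[14]}$, any fixed neighborhood of $y_0$ contains $Y$ with probability at least $\exp[-(I+o(1))/\varepsilon^2]$, where

$$I=\sup_t\Big\{ty_0-\int{\cal L}(-tF^2)\Big\}.$$

The dilation $F\to M^{-1/2}F(x/M)$ preserves $[F]^2$ and $\int F^4$, and sends $I$ to $y_0^2/(2\int F^4)$ as $M\to\infty$. We fix $M$ large. Then, with probability at least $\exp[-(\pi/2+\delta/2)/\varepsilon^2]$,

$$(f,(\Lambda+J)f)=\varepsilon^{-1}\big([F]^2-Y+o(1)\big)\le-c/\varepsilon .\tag{18}$$

On this event apply Eq. 11 with $b=C\varepsilon$ and $v=\nu f$. Its right side is at least $(c\nu^2-C\nu^4)/\varepsilon$. For a small fixed $\nu$ we get $\int_\Omega\theta^2\ge c\varepsilon^{-2}$, on a disc of area $C\varepsilon^{-2}$. Stationarity and $\theta\ge\theta^2/\pi$ now give the lower bound in Eq. 15.

If $\varepsilon^2\ln L^2\ge\pi/2+\delta$, the junction contains $c\varepsilon^2L^2$ independent discs, and Eq. 18 holds in one of them with probability tending to one. The state $\theta\equiv\pi$ would require $\int J\le0$, whose probability tends to zero. This proves the last assertion of Statement III.

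The upper bound is harder. Typical short-range fluctuations of $J$ shift the threshold to $2J_{eff}$, while rare long-range ones destroy it. We must show that the two do not reinforce each other.

Let $\ell_0,\ell_1,R$ be the largest powers of two not exceeding $\varepsilon^{-1/10},\varepsilon^{-3/2},\varepsilon^{-3}$, and let $Q$ be a lattice square of side $R$. Fix a small $\delta>0$. We claim that

$$[f]^2+\varepsilon\int\eta f^2\ge-(G+2\delta)\varepsilon^2\|f\|^2\quad\text{for all }f\text{ supported in }Q,\tag{19}$$

except on an event of probability

$$p\le\exp\left[-\frac{(1-\delta)^3\pi/2s^2-o(1)}{\varepsilon^2}\right].\tag{20}$$

We will use an elementary estimate. Put $N(u)=[u]^2+\varepsilon^2\|u\|^2$. If $V$ has zero mean on every square of a grid of side $\ell$, then

$$\Big|\int Vu^2\Big|\le C\sup|V|\,\ell^{1/2}\,[u]\,\|u\|\le C\sup|V|\,\ell^{1/2}\varepsilon^{-1}N(u).\tag{21}$$

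Indeed, one square contributes at most $\sup|V|\,\ell^{-2}\iint|\Delta u|\,|u(x)+u(y)|$. Inside it $w\ge c\ell^{-3}$, and the Cauchy–Schwarz inequality gives Eq. 21.

Set $\eta=0$ outside $Q$. Write $\eta=\eta'+\eta''$, where $\eta''$ is the average of $\eta$ over blocks of side $\ell_0$. Let $\psi=-\varepsilon\Lambda^{-1}\eta'$, where $\Lambda^{-1}$ is convolution with $1/(2\pi|x|)$. Since $\eta'$ has zero mean in each block, a block at distance $d$ contributes at most $C\varepsilon\ell_0(1+d/\ell_0)^{-2}$ to $\psi$. Hence $|\psi|\le C\varepsilon A$, with $A=\ell_0\ln(1/\varepsilon)$.

Substitute $f=hu$ with $h=1+\psi$ into Eq. 5. As $\Lambda h=-\varepsilon\eta'$, we find

$$[f]^2+\varepsilon\int\eta f^2\ge\int(V+\varepsilon\eta'')u^2+[u]^2-o(1)N(u),\qquad V=\varepsilon(\eta'+2\eta'')\psi .\tag{22}$$

The error includes the term $\varepsilon\eta\psi^2=O(\varepsilon^3A^2)$.

Consider $V$ first. Let $Z$ be the average of $V/\varepsilon^2$ over a square of side $\ell_1$. The fields $\eta'$ and $\eta''$ are uncorrelated. The covariance of $\eta'$ is $1-\ell_0^{-2}$ within a cell, $-\ell_0^{-2}$ between other points of the same block, and zero otherwise. So the mean of $Z$ is $-G(1-1/\ell_0)\ge-G$.

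Changing the disorder in block $i$ changes $Z$ by at most $c_i$, where the bound on the contribution of a block gives $\max c_i\le CA\ell_0^2/\ell_1^2$ and $\sum c_i\le CA$. McDiarmid's inequality$^{[15]}$ states that $Z$ falls more than $\delta$ below its mean with probability at most $\exp(-2\delta^2/\sum c_i^2)$. Here $\sum c_i^2\le C\varepsilon^{13/5}\ln^2(1/\varepsilon)$. Thus $Z\ge-G-\delta$ in all the squares, except with probability $\exp(-\varepsilon^{-5/2})$.

By Eq. 21, the difference between $V$ and its averages contributes at most $C\varepsilon A\ell_1^{1/2}N(u)=o(1)N(u)$. Therefore

$$\int Vu^2\ge-(G+\delta)\varepsilon^2\|u\|^2-o(1)N(u).\tag{23}$$

Next expand $\eta''$ in the orthonormal Haar basis of $Q$. This consists of the constant $1/R$ and three functions with values $\pm1/\ell$ on each dyadic square of side $\ell\ge2\ell_0$. Call a coefficient $\xi_i$ large if $|\xi_i|>\tau=\ln(1/\varepsilon)$.

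The small coefficients of one scale $\ell$ give a function bounded by $3\tau/\ell$, with zero mean on the squares of that scale. By Eq. 21, all small coefficients together contribute to $\varepsilon\int\eta''u^2$ at most

$$\Big(C\tau\sum_\ell\ell^{-1/2}+\frac{\tau}{\varepsilon R}\Big)N(u)=o(1)N(u).$$

By Eq. 17 the large ones contribute at most $\varepsilon(\sum_{\rm large}\xi_i^2/\pi)^{1/2}[u]^2$. This is at most $(1-\delta)[u]^2$ unless

$$\sum_{\rm large}\xi_i^2>X\equiv\pi(1-\delta)^2/\varepsilon^2 .\tag{24}$$

If Eq. 24 holds, some set of at most $n=\lceil X/\tau^2\rceil$ coefficients already has $\sum\xi_i^2\ge X$. Fix such a set of indices. By orthonormality the mean of $\exp\sum t_i\xi_i$ is at most $\exp(s^2\sum t_i^2/2)$. Averaging this over independent centered Gaussian $t_i$ of variance $(1-\delta)/s^2$ shows that the mean of $\exp[(1-\delta)\sum\xi_i^2/2s^2]$ is at most $\delta^{-n/2}$. So Eq. 24 has probability at most

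$$(R^2+1)^n\,\delta^{-n/2}\,e^{-(1-\delta)X/2s^2}.$$

Since $n\ln R=o(\varepsilon^{-2})$, this is of the form of Eq. 20. Outside the two exceptional events, the right side of Eq. 22 is at least $(\delta-o(1))[u]^2-(G+\delta+o(1))\varepsilon^2\|u\|^2$. This proves Eq. 19.

It remains to return to the nonlinear problem. Take $\delta$ so small that $\bar J\ge(G+4\delta)\varepsilon^2$. Choose a smooth $\omega$ supported in $[0,R-1]^2$, with $\|\omega\|=1$ and $[\omega]^2\le C/R$. Call a point $z$ bad if Eq. 19 fails for the square $Q$ whose lower left cell contains $z$. Put

$$U(x)=\int_{\rm bad}\omega^2(x-z)\,d^2z .$$

Then $0\le U\le1$, and the ensemble mean of $U$ is $p$.

For $f_z(x)=f(x)\omega(x-z)$, Eq. 5 gives $\int[f_z]^2d^2z\le[f]^2+[\omega]^2\|f\|^2$. We apply Eq. 19 to $f_z$ at good points and the bound $J+1\ge\bar J$ at bad ones. The result is

$$H\equiv\Lambda+J+U\ge r,\qquad r=\delta\varepsilon^2,\tag{25}$$

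both on periodic functions and on square-integrable functions in the plane.

Now take $f=2\sin(\theta/2)$. Since $E[\theta]\le E[0]$, Eqs. 10 and 25 give $r\|f\|^2\le\int Uf^2$, and hence

$$\langle\theta^2\rangle\le\pi^2\langle U\rangle/r .\tag{26}$$

With probability at least $1-L^2p$ there are no bad points, and then $\theta\equiv0$. As $\delta$ is arbitrarily small, this proves the remaining finite-size assertion.

Taking the square root of Eq. 26 would lose half of the exponent in $\langle\theta\rangle$. To avoid this, let $g$ be the periodic solution of $Hg=1$. It obeys

$$g=K_1*[1+(1-J-U)g],\tag{27}$$

and iteration shows that it is bounded. We need a bound independent of $L$.

Let $u=(1+|x-x_0|^2/\varrho^2)^{-3/4}$. Then $\int w(\Delta u)^2d^2y\le C\varrho^{-1}u(x)^2$. This follows by scaling to $\varrho=1$, $x_0=0$ and splitting the integral at $|x-y|=(1+|x|)/2$. Eqs. 5 and 25 yield

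$$r\|ug\|^2\le(ug,Hug)\le\|u\|\,\|ug\|+C\varrho^{-1}\|ug\|^2 .$$

The choice $\varrho=2C/r$ gives $\|ug\|\le Cr^{-2}$.

Evaluate Eq. 27 at $x_0$. In the term containing $g$, a small disc of fixed radius around $x_0$ contributes at most $\frac12\sup|g|$. Its exterior contributes at most $C\|ug\|$, because $K_1(x-x_0)/u(x)$ is square-integrable there, uniformly in $\varrho\ge1$. Hence $\sup|g|\le Cr^{-2}$.

Finally, Eq. 7 gives $H\theta=J(\theta-\sin\theta)+U\theta$. With Eq. 26,

$$\langle\theta\rangle=\langle gH\theta\rangle\le Cr^{-2}\langle\theta^2+U\rangle\le Cr^{-3}\langle U\rangle .\tag{28}$$

Averaging and letting $L\to\infty$, we get $\varphi\le C\varepsilon^{-6}p$. Eq. 20 and the limit $\delta\to0$ complete the proof of Statement III.

As an illustration consider a superconductor–ferromagnet–superconductor junction with a disordered layer of thickness $d_F$ and diffusion constant $D$. According to Ref. [1], for a thick layer with transparent boundaries the average coupling is exponentially small, while the Josephson energies of different areas $d_F^2$ fluctuate independently with amplitude $D/d_F^2$. Representing these areas by cells gives $\varepsilon\sim mD/(n_sd_F^3)$. This is only an estimate, since the true coupling is nonlocal on the scale $d_F$.

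Within the cell model, Statement I removes the condition $\varepsilon\ll1$ for the $\pi/2$ state. Statement III shows when the threshold of Ref. [1] can still be seen. For $s=1$ the zero-phase state survives up to the area $a^2\exp[(\pi/2+o(1))/\varepsilon^2]$, which is enormous at small $\varepsilon$ but falls steeply as the disorder grows.

In conclusion, an infinite junction whose coupling takes both signs has no transition to a state with zero phase difference. The fluctuations which realize Eq. 16 are wide, shallow wells of approximately Lorentzian shape, corresponding to the extremals of Eq. 17. Scale invariance of that inequality is the reason why the exponent does not depend on $\bar J$. Our results concern zero temperature and neglect magnetic screening. We have not found the prefactor in Eq. 16, the exact exponent for $s>1$, or the form of the crossover at $\bar J\approx2J_{eff}$.

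---

[1] A. Zyuzin and B. Spivak, Phys. Rev. B **61**, 5902 (2000); cond-mat/9910048.

[2] J. C. Slonczewski, Phys. Rev. Lett. **67**, 3172 (1991).

[3] A. C. Yuan, Y. Vituri, E. Berg, B. Spivak and S. A. Kivelson, arXiv:2305.15472.

[4] R. G. Mints, Phys. Rev. B **57**, R3221 (1998).

[5] A. Buzdin and A. E. Koshelev, Phys. Rev. B **67**, 220504 (2003).

[6] A. C. Yuan, arXiv:2308.15535.

[7] J. Wehr, A. Niederberger, L. Sanchez-Palencia and M. Lewenstein, Phys. Rev. B **74**, 224448 (2006).

[8] N. Crawford, arXiv:1208.3149; N. Crawford and W. M. Ruszel, arXiv:2111.00241.

[9] M. Chermisi and C. B. Muratov, arXiv:1303.6375; C. B. Muratov and X. Yan, arXiv:1511.02507.

[10] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964); B. I. Halperin and M. Lax, Phys. Rev. **148**, 722 (1966); J. Zittartz and J. S. Langer, Phys. Rev. **148**, 741 (1966); J. L. Cardy, J. Phys. C **11**, L321 (1978).

[11] A. Elgart, Duke Math. J. **146**, 331 (2009).

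[12] T. Vojta, Phys. Rev. Lett. **90**, 107202 (2003).

[13] E. H. Lieb, Ann. Math. **118**, 349 (1983); J. F. Escobar, Indiana Univ. Math. J. **37**, 687 (1988).

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.

[15] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.
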